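\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst,mathpazo}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{assumption}{Assumption}
\newcommand{\M}{\mathcal M}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\allowdisplaybreaks

\title{Sharp Conditions for Assortative Search Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells search distributions to agents whose match characteristics are private and complementary. Wittbrodt (2025) proves that the optimal platform is assortative when there are two types and a no-holdout condition holds. I find the best possible constant in that condition for all search frictions, and show that no condition is needed when output is log-supermodular. I then allow any finite number of types, or a continuum. When search is slow, I give a necessary and sufficient condition for assortative search to be optimal. With a continuum of types and fast search, assortativity fails whenever the ratio of information rent to output exceeds $(\alpha-r)/4(\alpha+r)$ for some type, where $\alpha$ is the divorce rate and $r$ the discount rate. Under a regularity condition this threshold is exact.
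\end{abstract}

\section{Introduction}

A job board or dating service decides whom its users encounter, and the users decide whom to accept. If the service cannot observe its users' characteristics, should it show them unsuitable partners in order to price discriminate?

Wittbrodt (2025) gives a negative answer: on the revenue-maximizing platform, every participant meets only his own type. His theorem has two restrictions. There are only two types, $\ell$ and $h$, and output must satisfy the \emph{no-holdout condition}
\begin{equation}\tag{NH}\label{NH}
f_{\ell\ell}>\frac{2k}{1+k}f_{\ell h},
\end{equation}
where $k$ is a discounted rate of meeting available partners. The condition cannot hold if $k\ge1$, so it excludes all markets with small frictions. In this paper I determine how far each restriction can be removed.

With two types, I find the smallest constant that can replace $2k/(1+k)$. If the discount rate $r$ is at most three times the divorce rate $\alpha$, that constant is $0$ for $k\le1/\sqrt2$ and $2k/(1+2k)$ for $k>1/\sqrt2$. I also show that log-supermodular output makes assortativity optimal for all frictions and population shares. Supermodularity of a root of output is not enough.

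With more types, the answer depends on the speed of search. When search is slow, every meeting is accepted, and assortativity is optimal exactly when a virtual match value is complementary. This is automatic with two types and can fail with three.

When search is fast, the designer has another instrument. She can pair nearly identical types and send one side of each pair to occasional meetings that end in rejection. That side then waits longer, its partners wait less, and average information rents fall. With a continuum of types, I show that this is profitable whenever the ratio of information rent to output exceeds
\[
\eta^*=\frac{\alpha-r}{4(\alpha+r)}
\]
for some type. Under a regularity condition, assortativity is optimal if the ratio is always below $\eta^*$. For multiplicative output, uniform types and patient agents, I obtain an exact condition for assortativity to be optimal at every meeting rate.

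\subsection*{Related Literature}

The model is that of Wittbrodt (2025), who builds on Shimer and Smith (2000). He observes that rejections can make agents more available to others, and gives a numerical example in which this makes mismatch profitable. He also suggests that his theorem has an analogue for richer type spaces, but does not prove one. My counterexamples use his availability channel, and my two-type results use his analysis of equilibria in which low types accept one another.

Damiano and Li (2007) relate perfect sorting by a static matchmaker to complementarity of a virtual match value; see also Johnson (2013) and Gomes and Pavan (2016). The condition in Theorem~\ref{T:slow} is a version of that idea. The new step there is to show that every equilibrium of every platform reduces to a static problem. No such reduction is available for the other theorems. The envelope argument I use is the standard one of Mussa and Rosen (1978) and Myerson (1981).

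Immorlica, Lucier, Manshadi and Wei (2023) design meetings to approximately maximize welfare. Logarithmic and root complementarity conditions govern sorting in decentralized markets (Shimer and Smith, 2000; Eeckhout and Kircher, 2010).

\section{Matching Model}

A unit mass of agents have types in $X\subset\mathbb R$ with distribution $\Pi$. The lowest and highest types are $\ux$ and $\bar x$. Output $f_{xy}>0$ is symmetric, strictly increasing and strictly supermodular. I consider two cases.
\begin{itemize}
\item In the \emph{finite case}, $X$ is finite and $\Pi$ has full support.
\item In the \emph{continuum case}, $X=[\ux,\bar x]$, $\Pi$ has a positive Lipschitz density $p$, and $f$ is $C^2$ with partial derivatives $f_1>0$ and $f_{12}>0$.
\end{itemize}
Write $\sigma_{xy}=f_{xx}+f_{yy}-2f_{xy}$. All functions and kernels are measurable.

\subsubsection*{Platforms and Search}

A platform consists of a set $\tilde X$ of included types and, for each $x\in\tilde X$, a search distribution $g_x\in\Delta(\tilde X)$ and a flow fee $t_x$. Excluded agents neither search nor pay. \emph{Market clearing} requires the measure $\gamma(dx,dy)=\Pi(dx)g_x(dy)$ on $\tilde X^2$ to be symmetric.

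Meetings arrive at rate $\rho>0$ and are lost if the partner is already matched. Matches dissolve at rate $\alpha>0$, the discount rate is $r>0$, and surplus is split equally. Set
\[
\beta=\frac\rho\alpha,\qquad \lambda=\frac{\alpha}{2(r+\alpha)}\in(0,\tfrac12),\qquad \theta=\lambda\beta .
\]

\begin{defn}[Directed Steady State Search Equilibrium]
A DSE consists of reservation wages $w_x$, unmatched fractions $u_x$ and matching sets $\M(x)=\{y:S_{xy}>0\}$, where $S_{xy}=f_{xy}-w_x-w_y$, such that for all $x\in\tilde X$
\[
w_x=\theta\int_{\M(x)}S_{xy}u_y\,g_x(dy),\qquad
1-u_x=\beta u_x\int_{\M(x)}u_y\,g_x(dy).
\]
Excluded types have $w_x=0$ and $u_x=1$.
\end{defn}

Let $q_x=\theta\int_{\M(x)}u_y\,g_x(dy)$ be the discounted matching rate, with $q_x=0$ for excluded types. Then
\begin{equation}\label{basic}
u_x=\frac{\lambda}{\lambda+q_x},\qquad 0\le w_x\le\frac{q_x}{1+q_x}f_{x\bar x}.
\end{equation}

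\subsubsection*{Implementability}

A type $z$ who always reports $x\in\tilde X$ has the gross value $\tilde w_{zx}$ that uniquely solves
\[
\tilde w_{zx}=\theta\int[f_{zy}-\tilde w_{zx}-w_y]_+\,u_y\,g_x(dy).
\]
Let $U(z)=w_z-t_z$. A platform with a DSE is \emph{implementable} if $U(z)\ge0$ and $U(z)\ge\tilde w_{zx}-t_x$ for all $z\in X$ and $x\in\tilde X$.\footnote{These constraints also deter deviations in which the report changes over time. This is Proposition 4 of Wittbrodt (2025), whose proof does not use the number of types.} The designer chooses an implementable platform and DSE to maximize $\REV=\int t_x\,d\Pi$.

\subsubsection*{The Assortative Benchmark}

A platform is \emph{assortative} if $g_x=\delta_x$ for almost every included $x$. Let $u^0\in(0,1)$ solve $1-u^0=\beta(u^0)^2$, and define
\[
k=\theta u^0,\qquad \omega=\frac{k}{1+2k},\qquad \kappa=\frac{k}{1+k}.
\]
If $g_x=\delta_x$, then $u_x=u^0$, $q_x=k$ and $w_x=\omega f_{xx}$. Since $\theta\lambda=k(k+\lambda)$, the number $k$ rises from $0$ to $\infty$ with $\rho$.

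Information rents are measured by a function $I$. In the continuum case, $I_{xy}=f_1(x,y)\,\Pi(\{z>x\})/p(x)$. In the finite case, $I_{xy}=(f_{x^+y}-f_{xy})\,\Pi(\{z>x\})/\Pi(\{x\})$, where $x^+$ is the next type above $x$, and $I_{\bar xy}=0$.

\begin{lem}[Revenue Bound]\label{L:rev}
Every implementable platform satisfies
\begin{equation}\label{rev}
\REV\le\int_{\tilde X}\Big[w_x-\frac{\theta}{1+q_x}\int_{\M(x)}I_{xy}u_y\,g_x(dy)\Big]d\Pi .
\end{equation}
If $q_x>0$ for almost every included $x$, then $\tilde X$ is a set $\{x\ge x_0\}$ up to a null set, or is null. Assortative search on $\{x\ge x_0\}$ is implementable, with maximal revenue $\int_{x\ge x_0}(\omega f_{xx}-\kappa I_{xx})\,d\Pi$.
\end{lem}

In particular, a best assortative platform exists. I say that \emph{assortativity is optimal} if an optimal platform exists and every optimal platform is assortative. I say that \emph{assortativity fails} if some implementable platform earns strictly more than every assortative one.

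\section{Platform Design with Two Types}

Let $X=\{\ell,h\}$, and let $\pi$ be the share of high types. I use the following results.

\begin{fact}[Wittbrodt, 2025, Lemmas 1 and 4 and Proposition 5]
Fix search distributions that include both types and a DSE, and let $d=\tilde w_{h\ell}-w_\ell$.
\begin{enumerate}[(a)]
\item Either $\ell\in\M(\ell)$, or the DSE is a \emph{holdout} DSE: $\M(\ell)=\{h\}$ and $\M(h)=\{\ell,h\}$.
\item Implementing fees exist if and only if $d\le w_h-\tilde w_{\ell h}$. The maximal revenue is then $(1-\pi)w_\ell+\pi(w_h-d)$.
\item If $\ell\in\M(\ell)$, a non-assortative implementable platform earns strictly less than assortative full inclusion.
\end{enumerate}
\end{fact}

What remains is to decide when a holdout DSE can be profitable.

\subsection{The Optimal No-Holdout Constant}

For $u\in[u^0,1)$, put
\[
\bar u=\frac1{1+\beta u},\qquad a(u)=\frac{1-u}{1-\bar u},\qquad N(u)=\theta\big[\bar u+(1-a(u))(u-\bar u)\big],
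\]
\[
G(u)=\theta\bar u+\frac{\theta u-2k}{1+2k}-\frac{N(u)}{1+N(u)}\big(1+\theta u-\theta a(u)\bar u\big),\qquad
T(u)=\frac{2\theta a(u)\bar u}{1+\theta u+\theta a(u)\bar u}.
\]
These quantities describe a platform on which high types meet only low types and a fraction $u$ of low types is unmatched. Low types hold out there when $f_{\ell\ell}/f_{\ell h}\le T(u)$. The number $G(u)$ is the normalized gain over excluding them, in the limit where complementarity vanishes. Define
\[
\tau=\sup\{T(u):u\in[u^0,1),\ G(u)>0\},\qquad\sup\emptyset=0 .
\]
The constant $\tau$ depends only on $(\rho,\alpha,r)$.

\begin{thm}[Optimal Constant]\label{T:two}
Fix any $\rho,\alpha,r>0$.
\begin{enumerate}[(i)]
\item If $f_{\ell\ell}>\tau f_{\ell h}$, assortativity is optimal for every $\pi$.
\item If $0\le\tau'<\tau$, assortativity fails for some $\pi$ and some $f$ with $f_{\ell\ell}>\tau'f_{\ell h}$.
\item Always $\tau\le 2k/(1+2k)$, with equality if $k>1/\sqrt2$. If $k\le1/\sqrt2$ and either $\rho\le40\alpha$ or $r\le3\alpha$, then $\tau=0$.
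\end{enumerate}
\end{thm}

Thus the hypothesis of (i) is strictly weaker than \eqref{NH} for all frictions, and its constant cannot be lowered. When $\tau=0$, supermodularity alone suffices. Holdout equilibria may exist in that case, but the designer would rather exclude the low type than induce one.

\subsection{A Condition on Output Alone}

Call $f$ \emph{log-supermodular} if $f_{xy}^2\le f_{xx}f_{yy}$ for all $x,y$. With two types this is the usual notion. With more types it is weaker.

\begin{thm}[All Frictions]\label{T:log}
\begin{enumerate}[(i)]
\item If $f$ is log-supermodular, assortativity is optimal for all $\pi,\rho,\alpha,r$.
\item For each $n\ge1$, there are two-type economies with $f^{1/n}$ strictly supermodular in which assortative platforms earn an arbitrarily small fraction of the attainable revenue.
\end{enumerate}
\end{thm}

Low types hold out only when $f_{\ell\ell}$ is small. Log-supermodularity then forces $f_{hh}$ to be large. The proof shows that it is large enough for mismatch to lower average reservation wages and raise the high type's rent.

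\section{Platform Design with Many Types}

\subsection{Slow Search}

\begin{assumption}[No-Rejection Condition]
For all $x,y\in X$, $f_{xy}>\kappa(f_{x\bar x}+f_{y\bar x})$.
\end{assumption}

For any $f$, this holds when $\rho$ is small. With two types, the inequality at $x=y=\ell$ is \eqref{NH}. Define
\[
\Gamma_{xy}=\omega\sigma_{xy}+\kappa\,(I_{xy}+I_{yx}-I_{xx}-I_{yy}).
\]
The first term is the value destroyed by mismatching $x$ and $y$. The second is the resulting change in rents.

\begin{thm}[Slow Search]\label{T:slow}
In the finite or continuum case, suppose the no-rejection condition holds.
\begin{enumerate}[(i)]
\item Let $\{x\ge x_0\}$ have positive mass. Assortative search maximizes revenue among platforms that include exactly these types if and only if $\Gamma_{xy}\ge0$ for all $x,y\ge x_0$.
\item If $\Gamma_{xy}>0$ whenever $x\ne y$, assortativity is optimal.
\end{enumerate}
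\end{thm}

With two types, $\Gamma_{\ell h}=(\omega+\kappa\pi/(1-\pi))\sigma_{\ell h}>0$ for every $\pi$. This independence of the population is special to two types.

\begin{cor}\label{C:three}
Suppose $X$ is finite with at least three types and the no-rejection condition holds. Then assortativity fails for some $\Pi$.
\end{cor}

\subsection{Fast Search}

Now take the continuum case. Define
\[
\eta(x)=\frac{I_{xx}}{f_{xx}},\qquad \eta^*=\lambda-\frac14=\frac{\alpha-r}{4(\alpha+r)}.
\]

\begin{assumption}[Regularity]
Output is log-supermodular and, for all $x,y$,
\[
I_{xy}+I_{yx}\ge I_{xx}+I_{yy},\qquad (I_{xy}-I_{xx})^2\le\tfrac12 I_{xx}\sigma_{xy}.
\]
\end{assumption}

For $f_{xy}=xy$ with $\ux>0$, regularity says that $\Pi$ has a nondecreasing hazard rate and $\eta\le1/2$.

\begin{thm}[Fast Search]\label{T:fast}
Fix $f$, $\Pi$, $\alpha$ and $r$.
\begin{enumerate}[(i)]
\item If regularity holds and $\max_x\eta(x)<\eta^*$, then for all sufficiently large $\rho$ assortativity is optimal and almost every type is included.
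\item If $\max_x\eta(x)>\eta^*$, then assortativity fails for all sufficiently large $\rho$.
\end{enumerate}
\end{thm}

Part (ii) does not require regularity. In particular, if $r\ge\alpha$, assortativity fails under fast search for \emph{every} production function and type distribution. For $f_{xy}=xy$ and a nondecreasing hazard rate, the theorem says that assortativity is optimal under fast search if $\eta^*\ux\,p(\ux)>1$ and fails if $\eta^*\ux\,p(\ux)<1$.

To see where $\eta^*$ comes from, split a narrow band of types into two halves that match with each other, at rates near $vk$ and $k/v$. Sustaining this imbalance takes only a fraction of rejected meetings of order $1/k$. With $\bar v=(v+1/v)/2$, revenue per agent in the band changes by approximately
\[
\frac{\bar v-1}{k}\,f_{xx}\Big[\eta(x)+\frac{1-2\lambda}{4\bar v}-\frac\lambda2\Big].
\]
The three terms are the saving in rents, a gain due to discounting, and the loss of output. As $v\to1$ the bracket tends to $\eta(x)-\eta^*$. Part (i) shows that no other scheme becomes profitable at a lower value of $\eta$.

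\subsection{All Meeting Rates}

In the leading example, one can also cover every meeting rate at once.

\begin{thm}[All Meeting Rates]\label{T:all}
Let $f_{xy}=xy$, with types uniform on $[\ux,\bar x]$ and $\ux>0$. If $\bar x<\frac54\ux$, there is $\bar r>0$ such that assortativity is optimal for every $\rho>0$ whenever $r/\alpha<\bar r$. If $\bar x\ge\frac54\ux$, then for every $\alpha$ and $r$ assortativity fails for all large $\rho$.
\end{thm}

\section{Conclusion}

With two types, assortative search is optimal well beyond the no-holdout condition, and Theorem~\ref{T:two} gives the exact constant. With more types, its optimality depends on the population, and under fast search it requires small information rents and $r<\alpha$. I have not characterized general many-type economies at intermediate meeting rates, the boundary case $\max\eta=\eta^*$, or the optimal platform when assortativity fails.

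\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Damiano, E. and H. Li (2007): ``Price Discrimination and Efficient Matching,'' \emph{Economic Theory}, 30, 243--263.
\item Eeckhout, J. and P. Kircher (2010): ``Sorting and Decentralized Price Competition,'' \emph{Econometrica}, 78, 539--574.
\item Gomes, R. and A. Pavan (2016): ``Many-to-Many Matching and Price Discrimination,'' \emph{Theoretical Economics}, 11, 1005--1052.
\item Immorlica, N., B. Lucier, V. Manshadi and A. Wei (2023): ``Designing Approximately Optimal Search on Matching Platforms,'' \emph{Management Science}, 69; arXiv:2102.09017.
\item Johnson, T. R. (2013): ``Matching through Position Auctions,'' \emph{Journal of Economic Theory}, 148, 1700--1713.
\item Mussa, M. and S. Rosen (1978): ``Monopoly and Product Quality,'' \emph{Journal of Economic Theory}, 18, 301--317.
\item Myerson, R. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
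\item Shimer, R. and L. Smith (2000): ``Assortative Matching and Search,'' \emph{Econometrica}, 68, 343--369.
\item Wittbrodt, C. (2025): ``Optimal Platforms for Search and Matching,'' arXiv:2505.00205. Result numbers refer to the version with this title.
\end{list}

\appendix
\section{Proofs}

\subsection{The Revenue Bound}

\begin{proof}[Proof of Lemma \ref{L:rev}]
Let $L_x(z)=\frac{\theta}{1+q_x}\int_{\M(x)}f_{zy}u_y\,g_x(dy)$, with $L_x=0$ for excluded $x$, and let $\psi_x=L_x'$. In the finite case, read derivatives as forward differences and integrals in $ds$ as sums. A deviator can accept exactly the partners in $\M(x)$, so
\begin{equation}\label{mimic}
\tilde w_{zx}\ge w_x+L_x(z)-L_x(x),
\end{equation}
with equality if doing so is optimal. Hence implementability gives, for all $x,z\in X$,
\begin{equation}\label{linIC}
U(z)\ge U(x)+L_x(z)-L_x(x).
\end{equation}
Thus $U$ is nondecreasing and $U'(x)\ge\psi_x(x)$ almost everywhere, so $U(x)\ge\int_{\ux}^x\psi_s(s)\,ds$. Substituting in $\REV=\int(w-U)\,d\Pi$ and changing the order of integration gives \eqref{rev}. If $q_x>0$, then \eqref{linIC} gives $U(z)>0$ for all $z>x$, so all those types are included. This proves the second claim.

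When $\tilde X=\{x\ge x_0\}$, define the \emph{envelope fees} by $U(x)=\int_{x_0}^x\psi_s(s)\,ds$ on $\tilde X$. They give equality in \eqref{rev}. They also satisfy \eqref{linIC} for the pair $(z,x)$ provided that
\begin{equation}\tag{Mon}\label{mon}
x'\mapsto\psi_{x'}(s)\text{ is nondecreasing, for included $x'$ and $s$ between $z$ and $x$.}
\end{equation}
For included $z$, this follows by integrating $\psi_s(s)-\psi_x(s)$ from $x$ to $z$. For $z<x_0$, it follows from the case $z=x_0$, because $L_x$ is nondecreasing.

Under assortative search, \eqref{mon} holds by supermodularity. A deviator who accepts his only partner has equality in \eqref{mimic} and does not gain. One who rejects gets $-t_x$. This is negative because $U(x)\le\kappa(f_{xx}-f_{x_0x_0})/2<\omega f_{xx}$.
\end{proof}

\subsection{Two Types}

I first record some properties of a holdout DSE. Write $a=g_\ell(h)$ and $b=g_h(\ell)$. Since $w_\ell\ge f_{\ell\ell}/2>0$, both are positive, and market clearing gives $(1-\pi)/\pi=b/a$. Let $u=bu_\ell+(1-b)u_h$. The balance equations are
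\[
1-u_\ell=\beta au_\ell u_h,\qquad 1-u_h=\beta u_hu .
\]
If $u_\ell<u_h$, then $u\ge u_\ell$ and so $1-u_h\ge1-u_\ell$, a contradiction. Hence $u\ge u_h$, and the second equation gives
\[
u_h=\bar u\le u^0\le u\le u_\ell<1 .
\]
Scale $f$ so that $S_{\ell h}=1$, and write $S_{\ell\ell}=-\zeta\le0$ and $S_{hh}=2+e$. Then $e=\sigma_{\ell h}+\zeta>0$. With $q=\theta u_h\le k$ and $M=\theta u$, the Bellman equations read
\begin{equation}\label{wages}
w_\ell=aq,\qquad w_h=M+(1-b)q(1+e).
\end{equation}
Let $D=1+w_h-w_\ell\ge1$. The equation defining $\tilde w_{h\ell}$ becomes
\begin{equation}\label{dev}
w_\ell+d=aq\,[1+D+e-d]_++\theta(1-a)u_\ell\,[D-d]_+ .
\end{equation}
Finally, $f_{xx}=S_{xx}+2w_x$ gives
\begin{equation}\label{gap}
w_x-\omega f_{xx}=\frac{w_x-kS_{xx}}{1+2k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:two}]
\emph{Part (i).} A platform that includes only one type is assortative. By the Fact, it therefore suffices to show that a holdout DSE earns less than $\pi\omega f_{hh}$, the revenue from including only high types.

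Since $u_\ell\ge u$,
\[
a=\frac{1-u_\ell}{\beta u_\ell\bar u}\le\frac{1-u}{\beta u\bar u}=a(u).
\]
So $w_\ell\le\theta a(u)\bar u$, while $w_h\ge\theta u$. It follows that
\[
\tau<\frac{f_{\ell\ell}}{f_{\ell h}}\le\frac{2w_\ell}{1+w_\ell+w_h}\le T(u),
\]
and hence $G(u)\le0$. By \eqref{dev}, $d\ge N'(D-d)$, where $N'=\theta[\bar u+(1-a)(u_\ell-\bar u)]\ge N(u)$. Therefore
\[
d\ge\frac{N(u)}{1+N(u)}\big(1+\theta u-\theta a(u)\bar u\big).
\]
Using \eqref{wages}, \eqref{gap} and $(1-b)q<k$,
\begin{align*}
\frac{\REV}{\pi}-\omega f_{hh}&\le bq+\frac{M-2k+(1-b)q-(k-(1-b)q)e}{1+2k}-d\\
&<q+\frac{M-2k}{1+2k}-d\le G(u)\le0 .
\end{align*}

\emph{Part (iii).} Since $a(u)\bar u=(1-u)/(\beta u)$, the function $T$ is decreasing. Moreover,
\[
T(u^0)=\frac{2k}{1+2k},\qquad G(u^0)=2k\omega-\kappa=\frac{k(2k^2-1)}{(1+k)(1+2k)}.
\]
This proves the first sentence. Now let $k\le1/\sqrt2$. If $r\le3\alpha$, then $k/\lambda\le4\sqrt2$ and $\beta=(k/\lambda)(1+k/\lambda)<40$. So assume $\beta\le40$. I show that $G\le0$. Abbreviate $a=a(u)$, $N=N(u)$, $q=\theta\bar u\le k$ and $M=\theta u$.

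Suppose $M\le2k$. Since $N\ge q$ and $a\le1$,
\[
G(u)\le\frac{M-2k}{1+2k}+\frac{q(2q-M)}{1+q}\le(2k-M)\Big(\kappa-\frac1{1+2k}\Big)\le0 .
\]
Suppose instead $M>2k$. Then $M-aq-N=a(M-2q)\ge0$, so the term subtracted in $G$ is at least $N$. Hence
\[
\frac{G(u)}\theta\le au+(1-a)\bar u-2u^0<u(1-u)+\frac{2-u}\beta-2u^0,
\]
where I used $au=(1-u)(u+1/\beta)$ and $(1-a)\bar u<1/\beta$.

If $\beta\le12$, then $2u^0\ge1/2$. The last expression is then decreasing for $u\ge2u^0$, and it equals $-2(u^0)^2$ at $u=2u^0$. If $12\le\beta\le40$, put $z=1/\beta$. The maximum of that expression over $u$ is
\[
\frac{(1-z)^2}4+2z-\big(\sqrt{z^2+4z}-z\big).
\]
This is convex in $z$. It is below $0.38-0.5$ at $z=1/12$ and below $0.288-0.292$ at $z=1/40$, so it is negative in between.

\emph{Part (ii).} By continuity, choose $u>u^0$ with $G(u)>0$ and $T(u)>\tau'$. If $k>1/\sqrt2$, choose $u$ close to $u^0$. Keep the abbreviations of part (iii), and set
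\[
\pi=\frac a{1+a},\quad g_\ell(h)=a,\quad g_h(\ell)=1,\quad u_\ell=u,\quad u_h=\bar u,\quad w_\ell=aq,\quad w_h=M,
\]
\[
f_{\ell\ell}=2w_\ell,\qquad f_{\ell h}=1+w_\ell+w_h,\qquad f_{hh}=2w_h+2+e .
\]
For $e>0$ this output is admissible, these values form a holdout DSE, and $f_{\ell\ell}/f_{\ell h}=T(u)$. By continuity it suffices to check, at $e=0$, that the implementability condition and both revenue comparisons hold strictly.

At $e=0$ we have $f_{\ell h}-f_{\ell\ell}=D$, and \eqref{dev} gives
\[
d=\frac N{1+N}D<\frac M{1+M}D=w_h-\tilde w_{\ell h}.
\]
The gain over including only high types is $\pi G(u)>0$. The gain over assortative full inclusion is $\pi$ times
\[
G(u)-2q\omega+\kappa D=\frac{\theta(u+\bar u-2u^0)}{1+2k}+\Big(\kappa-\frac N{1+N}\Big)D .
\]
If $k\le1/\sqrt2$, the left side is positive because $2q\omega\le2k\omega\le\kappa\le\kappa D$. If $k>1/\sqrt2$, use the right side. At $u^0$ the derivative of $\bar u$ is $-(1-u^0)\in(-1,0)$, and $N/\theta=\bar u+(u-\bar u)^2/(1-\bar u)$. For $u$ slightly above $u^0$, therefore, $u+\bar u>2u^0$ and $N<k$. Both terms are positive.
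\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
\emph{Part (i).} I show that a holdout DSE earns less than assortative full inclusion, where the high type's rent is $\kappa\Delta$ with $\Delta=f_{\ell h}-f_{\ell\ell}=D+\zeta$. Let $j=k-q\ge0$. By \eqref{basic}, $q(\lambda+M)=\theta\lambda=k(k+\lambda)$, so
\[
M+q-2k=\frac{j(j+\lambda)}q\ge0 .
\]
Consequently $\Delta\ge1+M-aq+\zeta\ge1+2j+(1-a)q+\zeta$, which implies
\[
\Delta^2/2\ge(j+\tfrac12)\Delta+(1-a)q\zeta .
\]
Log-supermodularity gives $\sigma_{\ell h}\ge\Delta^2/f_{\ell\ell}\ge\Delta^2/(2aq)$. Since $e=\sigma_{\ell h}+\zeta$,
\begin{equation}\label{key}
aqe\ge q\zeta+(j+\tfrac12)\Delta .
\end{equation}

By \eqref{dev} and $\theta u_\ell\ge q$, we have $(1+q)d\ge qD+aqe\ge(k+\frac12)\Delta$. Hence $d>\kappa\Delta$, so the rent rises. Next, by \eqref{wages} and \eqref{gap},
\[
(1+2k)\Big[\frac ba(w_\ell-\omega f_{\ell\ell})+w_h-\omega f_{hh}\Big]=\frac{j(j+\lambda)}q+\frac{bk\zeta}a-(j+bq)e .
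\]
By \eqref{key}, $e\ge\zeta/a+(j+\frac12)/q$. Also $j+bq\ge bk$, $j+bq>j$ and $\lambda<\frac12$. So the right side is negative, and the average reservation wage falls.

\emph{Part (ii).} Fix $f_{\ell h}=1$ and $f_{hh}>2^n$. Set $\theta=1$ and let $\beta\to\infty$, so that $k\to0$. Use the population and search distributions from the proof of Theorem~\ref{T:two}(ii), with $u=1/2$. The holdout wages are
\[
w_\ell=\frac{a\bar u}{3/2+a\bar u}\to0,\qquad w_h=\frac{1/2}{3/2+a\bar u}\to\frac13 .
\]
Setting $f_{\ell\ell}=2w_\ell$ makes this a DSE, and $f^{1/n}$ is strictly supermodular. In the limit $a\to1/2$, $\pi\to1/3$, $d\to1/5$ and $\tilde w_{\ell h}\to0$. So the platform is eventually implementable and its revenue tends to $2/45$. Assortative revenue is at most $\omega f_{hh}\to0$.
\end{proof}

\subsection{Slow Search}

\begin{proof}[Proof of Theorem \ref{T:slow}]
Fix any platform and DSE, and let $s_x=\operatorname{sign}(u_x-u^0)$. The balance equation gives
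\[
u_x-u^0=\beta\int\big[(u^0)^2-\mathbf 1\{S_{xy}>0\}u_xu_y\big]g_x(dy).
\]
Multiply by $s_x$, integrate, and use the symmetry of $\gamma$:
\[
\int_{\tilde X}|u_x-u^0|\,d\Pi=\frac\beta2\int(s_x+s_y)\big[(u^0)^2-\mathbf 1\{S_{xy}>0\}u_xu_y\big]d\gamma .
\]
If $s_x+s_y<0$, then $u_x,u_y\le u^0$ and the bracket is nonnegative. If $u_x,u_y\ge u^0$, then $q_x,q_y\le k$, so $S_{xy}>0$ by \eqref{basic} and the no-rejection condition. Hence the bracket is nonpositive when $s_x+s_y>0$. The integrand is therefore nonpositive. It follows that $u_x=u^0$ for almost every included type, and that almost every meeting is accepted.

Integrating the Bellman equation now gives $\int w\,d\Pi=\omega\int f\,d\gamma$. So \eqref{rev} becomes
\begin{equation}\label{slow}
\REV\le\int_{\tilde X}(\omega f_{xx}-\kappa I_{xx})\,d\Pi-\frac12\int\Gamma\,d\gamma .
\end{equation}
With Lemma~\ref{L:rev}, this proves (ii) and sufficiency in (i).

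For necessity, suppose $\Gamma_{xy}<0$ for some $x,y\ge x_0$. Choose Lipschitz probability densities $b_1,b_2$ with respect to $\Pi$ on $\{s\ge x_0\}$ such that $\Gamma<0$ on the product of their supports. For small $\eps>0$, let
\[
g_s=\big(1-\eps b_1(s)-\eps b_2(s)\big)\delta_s+\eps b_1(s)\,b_2\Pi+\eps b_2(s)\,b_1\Pi .
\]
This clears the market. The contraction $w_s=\kappa\int(f_{sy}-w_y)\,g_s(dy)$ has a fixed point uniformly close to $\omega f_{ss}$, so $0<w_s\le\kappa f_{s\bar x}$. With $u\equiv u^0$ on $\tilde X$, this is a DSE in which all meetings are accepted.

Since $\tilde w_{zs}\le\kappa f_{z\bar x}$, deviators also accept everyone, and \eqref{mimic} is an equality. At $\eps=0$, the map in \eqref{mon} has slope bounded away from zero, and the perturbation has Lipschitz constant $O(\eps)$. So the envelope fees implement this platform. They give equality in \eqref{slow}, and $\int\Gamma\,d\gamma<0$.
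\end{proof}

\begin{proof}[Proof of Corollary \ref{C:three}]
Order the types as $x_1<x_2<\cdots$. Give mass $\eps^2$ to $x_2$, mass $\eps$ to each higher type, and the rest to $x_1$. As $\eps\to0$, assortative revenue tends to $\omega f_{x_1x_1}$ under full inclusion and to zero otherwise. So the best assortative platform includes everyone. But $\Gamma_{x_1x_2}\to-\infty$ by strict supermodularity, and Theorem~\ref{T:slow}(i) applies.
\end{proof}

\subsection{An Upper Bound at Every Meeting Rate}

Take the continuum case, and let $\REV^0$ be the revenue from assortative full inclusion. Note that $\sigma_{xy}\ge(x-y)^2\min f_{12}$. Write
\[
\eps=\frac1{1+2k},\quad \chi=\frac12-\lambda,\quad c=\frac{1+2k}{1+k},\quad \Lambda(q)=\frac{\lambda+q}{1+q},\quad P_{xy}=I_{xy}-I_{xx},\quad \zeta_x=\frac1{1+q_x}-\frac1{1+k}.
\]
Fix $\delta>0$. Let $\Xi_{xy}=f_{xy}$ if $|x-y|\le\delta$, and $\Xi_{xy}=f_{yy}$ otherwise. Define
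\[
A_{xy}=k\eps^2\Big[\frac{(4\lambda-1)k+2\lambda^2}{2k+\lambda}f_{yy}-\frac{(k+\lambda)c^2}{2k+\lambda}I_{yy}+2\chi(f_{yy}-\Xi_{xy})\Big].
\]
Given a DSE, let $d\mu=\beta\,\mathbf 1\{S_{xy}>0\}u_xu_y\,d\gamma$ be the symmetric measure of matched pairs.

\begin{lem}\label{L:main}
Suppose $f$ is log-supermodular, $\eta\le1/2$, and $A_{xx}>0$ for all $x$. There is $K$, depending only on $f$ and $\delta$, such that every implementable platform satisfies
\[
\REV-\REV^0\le\int\Big[-\Big(\frac{1-\chi}4-K\chi\eps\Big)\sigma_{xy}-\Lambda(k)P_{xy}+\Phi_{xy}\Big]d\mu,
\]
where
\[
\Phi_{xy}=-A_{xx}\Big(\frac k{q_x}-1\Big)-A_{xy}\Big(\frac{q_x}k-1\Big)+(1-\lambda)\Big[\zeta_xP_{xy}-\zeta_x^2\Big(1+\frac1{q_x}\Big)I_{xx}\Big].
\]
The inequality is strict unless almost every type is included and almost every meeting is accepted.
\end{lem}

\begin{proof}
\emph{Step 1: matched pairs.} The marginal of $\mu$ is $\frac{q_x}{\lambda+q_x}\Pi$. So $1/q_x$ is $\mu$-integrable, and since $q_x\le\theta$, all integrals below are finite. Given $x$, the conditional law of $y$ is $\theta\mathbf 1\{S_{xy}>0\}u_y\,g_x(dy)/q_x$. Thus $w_x=q_xE[S_{xy}\mid x]$, and by \eqref{basic},
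\[
q_xE[\lambda+q_y\mid x]=k(k+\lambda)\,g_x(\M(x)).
\]
Writing $e_x=k/q_x-1$, this implies
\begin{equation}\label{cap}
E[q_y-k\mid x]\le(k+\lambda)e_x,
\end{equation}
strictly if $x$ rejects with positive probability.

\emph{Step 2: revenue.} We have $\int w\,d\Pi=\int(\lambda+q_x)S\,d\mu$ and $\int f\,d\mu=\int(1+2q_x)S\,d\mu$. Hence \eqref{rev} reads
\[
\REV\le\int\big[\tfrac12f_{xy}-\chi S_{xy}-\Lambda(q_x)I_{xy}\big]d\mu .
\]
Since $\omega/\kappa>1/2\ge\eta$, we also have $\REV^0\ge\int(1+\lambda/q_x)(\omega f_{xx}-\kappa I_{xx})\,d\mu$, strictly unless $q_x>0$ almost everywhere. Subtract, using $\int f_{xy}\,d\mu=\int(f_{xx}-\sigma/2)\,d\mu$ and the identities
\[
\frac12-\Big(1+\frac\lambda{q_x}\Big)\omega=\chi\eps-\lambda\eps e_x,\qquad
\Big(1+\frac\lambda{q_x}\Big)\kappa=\Lambda(q_x)\Big(1+\frac{e_x}{1+k}\Big),
\]
\[
\Lambda(q_x)=\Lambda(k)-(1-\lambda)\zeta_x,\qquad \frac{e_x}{1+k}=\zeta_x\Big(1+\frac1{q_x}\Big).
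\]
With $B_x=\lambda\eps f_{xx}-\Lambda(k)I_{xx}/(1+k)$, the result is
\begin{multline}\label{step2}
\REV-\REV^0\le\int\Big\{-\frac\sigma4-\Lambda(k)P_{xy}-B_xe_x-\chi(S_{xy}-\eps f_{xx})\\
+(1-\lambda)\Big[\zeta_xP_{xy}-\zeta_x^2\Big(1+\frac1{q_x}\Big)I_{xx}\Big]\Big\}d\mu .
\end{multline}

\emph{Step 3: a lower bound on surplus.} Write $f=f_{xy}$, $W=w_x+w_y$ and $\hat S=1-w_x/f_{xx}-w_y/f_{yy}$. Since $w\ge0$, we have $\hat S=1-W/F$ for some $F$ between $f_{xx}$ and $f_{yy}$. Thus
\[
(S-\eps f)(\hat S-\eps)=\frac{((1-\eps)f-W)((1-\eps)F-W)}F\ge-\frac{(f-F)^2}{4F}\ge-\frac\sigma4 .
\]
For the last step, $(f-F)^2/F$ is convex in $F$, and log-supermodularity makes it at most $\sigma$ at both endpoints.

By Step 1, $\int S\,d\mu=\int[S\hat S+2w_x^2/(f_{xx}q_x)]\,d\mu$. Substitute
\[
S\hat S=(S-\eps f)(\hat S-\eps)+\eps(S+f\hat S)-\eps^2f,\qquad
\frac{w_x^2}{f_{xx}q_x}\ge2\eps w_x\sqrt{\frac{\Xi}{f_{xx}}}-\eps^2\Xi q_x .
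\]
By symmetry of $\mu$ and $2\eps^2k=\eps-\eps^2$, this gives
\[
\int S\,d\mu\ge\int\Big[-\frac\sigma4+\eps f+(\eps-\eps^2)(f-\Xi)-\frac{2\eps w_x}{f_{xx}}\big(f_{xx}+f-2\sqrt{\Xi f_{xx}}\big)-2\eps^2\Xi(q_x-k)\Big]d\mu .
\]
Both $f-\Xi$ and $f_{xx}+f-2\sqrt{\Xi f_{xx}}$ are bounded in absolute value by a constant times $\sigma$. Indeed, for $|x-y|\le\delta$ they equal $0$ and $(\sqrt{f_{xx}}-\sqrt f)^2$, and otherwise $\sigma$ is bounded away from zero. Since $w_x\le\max f$,
\begin{equation}\label{step3}
-\int(S-\eps f_{xx})\,d\mu\le\int\big[(\tfrac14+K\eps)\sigma+2\eps^2\Xi(q_x-k)\big]d\mu .
\end{equation}

\emph{Step 4: availability.} Let $C_x=A_{xx}/k+2\chi\eps^2f_{xx}>0$. By \eqref{cap} and symmetry,
\[
0\le\int\big[(k+\lambda)C_xe_x-C_y(q_x-k)\big]d\mu .
\]
Add this to \eqref{step2} and apply \eqref{step3}. Direct substitution gives $B_x-(k+\lambda)C_x=A_{xx}$ and $k(C_y-2\chi\eps^2\Xi_{xy})=A_{xy}$, which yields the stated bound. Strictness follows from Steps 1 and 2.
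\end{proof}

I use the following consequence of the AM--GM inequality. For $A,A',q>0$,
\begin{equation}\label{amgm}
-A(k/q-1)-A'(q/k-1)\le\big(\sqrt A-\sqrt{A'}\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fast}(i)]
As $k\to\infty$, $A_{xy}/(k\eps^2)$ converges uniformly to $2(\eta^*-\eta(y))f_{yy}+2\chi(f_{yy}-\Xi_{xy})$. Fix $\delta$ so small that this limit is bounded below by a positive constant. Since $I_{xx}$ is Lipschitz, $|A_{xy}-A_{xx}|=O(k\eps^2|x-y|)$. Hence
\[
\big(\sqrt{A_{xx}}-\sqrt{A_{xy}}\big)^2=O(1/k)\,\sigma_{xy}.
\]
Regularity gives $\int P\,d\mu\ge0$ and $\zeta_xP_{xy}-\zeta_x^2I_{xx}\le\sigma_{xy}/8$. By Lemma~\ref{L:main} and \eqref{amgm},
\[
\REV-\REV^0\le\Big(-\frac{1-\chi}4+\frac{1-\lambda}8+O(1/k)\Big)\int\sigma\,d\mu=\Big(-\frac{3\lambda}8+O(1/k)\Big)\int\sigma\,d\mu,
\]
uniformly over platforms. So $\REV\le\REV^0$ for large $k$. Equality requires that $\mu$ lie on the diagonal, that almost every type be included, and that almost every meeting be accepted. Then $\gamma$ also lies on the diagonal.
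\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Here $\eta(x)=(\bar x-x)/x$. If $\bar x\ge\frac54\ux$, then $\eta(\ux)\ge1/4>\eta^*$, and Theorem~\ref{T:fast}(ii), proved below, applies.

Suppose instead that $\max\eta<1/4$. We have $\sigma=(x-y)^2$, $P_{xy}=(\bar x-x)(y-x)$, $P_{xy}^2=\eta(x)I_{xx}\sigma$ and $\int P\,d\mu=\frac12\int\sigma\,d\mu$. Take $\delta=\bar x-\ux$, so that $\Xi=f$. Fix $x$ and write $A(s)=A_{xs}$.

I first bound $\Phi$ at the limiting value $\lambda=1/2$, for every $c\in(1,2)$. There $\Lambda(k)=c/2$ and
\[
A(s)=Zs^2(1-c^2\eta(s)),\qquad A'(s)=Zs\,(2+c^2-c^2\eta(s))>0,\qquad Z=\frac{(c-1)(2-c)}{c(3c-2)}.
\]
For $b\in[\frac23c^2,c^2]$, the function $(2+c^2-c^2\eta)^2/(1-b\eta)$ is nondecreasing on $[0,\frac14]$, because its derivative has the sign of $b(2+c^2+c^2\eta)-2c^2$. Taking $b=c^2$ gives
\[
\frac{A'(s)^2}{4A(s)}\le E:=\frac{Z(2+3c^2/4)^2}{4-c^2}=\frac{(c-1)(8+3c^2)^2}{16c(3c-2)(2+c)}.
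\]
By \eqref{amgm} and $\zeta_xP_{xy}-\zeta_x^2I_{xx}\le\eta(x)\sigma/4$, every pair therefore satisfies
\begin{equation}\label{crude}
\Phi_{xy}\le(E+\tfrac1{32})\sigma .
\end{equation}

For $x<y$ there is a second bound. If $q_x\ge k$, then $\Phi_{xy}\le0$, since $A(y)\ge A(x)$ and $\zeta_xP_{xy}\le0$. If $q_x<k$, split the $\zeta_x^2$ term into two halves. The first half gives $\zeta_xP_{xy}-\frac12\zeta_x^2I_{xx}\le\sigma/8$. The second satisfies
\[
\frac{1-\lambda}2\zeta_x^2\Big(1+\frac1{q_x}\Big)I_{xx}\ge A^*\Big(\frac k{q_x}+\frac{q_x}k-2\Big),\qquad A^*=\frac{(1-\lambda)kI_{xx}}{2(1+k)^3}.
\]
So \eqref{amgm} applies with $A(x)+A^*$ and $A(y)+A^*$. For $s\ge x$ we have $I_{xx}\ge I_{ss}$, and hence
\[
A(s)+A^*\ge Zs^2(1-b\eta(s)),\qquad b=c^2-\tfrac14c(2-c)(3c-2).
\]
Here $b\ge\frac23c^2$, because $(2-c)(3c-2)\le4/3$. Also $4-b=(4-c^2)\frac{1+c}2+\frac{(2-c)^3}4$. Thus, for $x<y$,
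\begin{equation}\label{fine}
\Phi_{xy}\le\Big(\frac{2E}{1+c}+\frac1{16}\Big)\sigma .
\end{equation}

Next, $E\le2c/5$. Indeed, with $z=2-c\in(0,1)$,
\begin{align*}
32c^2(3c-2)(2+c)-5(c-1)(8+3c^2)^2&=48+304z-776z^2+784z^3-309z^4+45z^5\\
&\ge48+z(304-776z+475z^2)\ge48-13 .
\end{align*}
Averaging \eqref{crude} and \eqref{fine} over the two orders of a pair, and using $\frac{2c}{5(1+c)}\le\frac15+\frac c{20}$,
\[
\frac{\Phi_{xy}+\Phi_{yx}}2\le\Big(\frac c5+\frac{2c}{5(1+c)}+\frac3{64}\Big)\sigma\le\Big(\frac14+\frac{\Lambda(k)}2-\frac1{320}\Big)\sigma .
\]

Finally, let $\lambda\uparrow1/2$. Then $\Lambda(k)$ and the ratios of $A(s)$, $A'(s)$ and $A^*$ to $k\eps^2$ converge to their values at $\lambda=1/2$, uniformly in $(k,x,s)$. These limits are bounded, those for $A(s)$ and $A'(s)$ are bounded away from zero, and $k\eps^2\le1/8$. Hence \eqref{crude} and \eqref{fine} hold up to errors $o(1)\sigma$, uniformly in $k$. Lemma~\ref{L:main} gives
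\[
\REV-\REV^0\le\big(-\tfrac1{320}+o(1)\big)\int\sigma\,d\mu
\]
for every $\rho$ at once. The conclusion follows as in Theorem~\ref{T:fast}(i).
\end{proof}

\subsection{Profitable Mismatch under Fast Search}

\begin{proof}[Proof of Theorem \ref{T:fast}(ii)]
Suppose that an assortative platform is optimal along a sequence $\rho\to\infty$. Since $\eta(\bar x)=0$, Lemma~\ref{L:rev} shows that its cutoff satisfies $x_0=\ux$ or $\eta(x_0)=\omega/\kappa>1/2$. Pass to a subsequence on which the same alternative holds and $x_0$ converges. In either case there is an open interval $Y$, eventually above the cutoff, with $\inf_Y\eta>\eta^*$.

Shrink $Y$ so that, for some $\xi>0$,
\begin{equation}\label{xi}
\xi\le\frac{f_{12}(s,y)}{f_1(s,y)p(y)}\le1.1\,\xi\qquad\text{for all }s,y\in Y .
\end{equation}
The middle term is the derivative of $\log f_1(s,y)$ with respect to the quantile of $y$. Choose disjoint closed intervals $Y_1,Y_2\subset Y$ of equal positive mass. I then take, in this order, $\delta>0$ small, $v>1$ close to $1$, and $k$ large. Constants in $O(\cdot)$ do not depend on these three choices, and $o(\cdot)$ refers to $k\to\infty$.

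\emph{Step 1: the platform.} Set
\[
u_-=vu^0,\qquad u_+=\frac1{1+\beta u_-},\qquad a=\frac{1-u_-}{1-u_+}\in(0,1),
\]
\[
q_+=\theta u_-=vk,\qquad q_-=\theta au_+=\frac{k+\lambda}v-\lambda,\qquad\kappa_\pm=\frac{q_\pm}{1+q_\pm}.
\]
Then $a\to1$, $\kappa_-<\kappa<\kappa_+$, and $\nu:=\log(\kappa_+/\kappa_-)\sim(v-1/v)/k$. Partition $Y_1$ and $Y_2$ into intervals, called blocks, of a common mass $m\sim1.5\,\nu/\xi$. Blocks have length $O((v-1)/k)$. Pair each block of $Y_1$ with its own twin in $Y_2$. Split each block $B$ into a lower interval $B^-$ and an upper interval $B^+$, with $\Pi(B^+)=a\Pi(B^-)$.

Types in $B^+$ search over $B^-$. Types in $B^-$ search over $B^+$ with probability $a$, and otherwise over the lower part of the twin block. Partners within each set are drawn according to $\Pi$. All other types above $x_0$ search assortatively. The market clears.

\emph{Step 2: equilibrium.} Suppose meetings within a block are accepted and meetings between twins are rejected. Then $u_x=u_\pm$ on $B^\pm$ solves the balance equations, and $q_x=q_\pm$. Let $\bar f$ be the mean of $f$ on $B^-\times B^+$. The Bellman equations are solved by
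\[
w_x=\kappa_\pm\big(E[f_{xy}\mid y\in B^\mp]-\bar w_\mp\big)\ \text{ on }B^\pm,\qquad
\bar w_\pm=\frac{q_\pm\bar f}{1+q_-+q_+},
\]
where $\bar w_\pm$ is the mean of $w$ on $B^\pm$. In particular, $w_x=f_{xx}/2+O(v-1)$, and $w$ is uniformly Lipschitz on each part of a block.

Let type $z$ report $x\in B^\pm$, with $|z-x|\le\delta$, and follow the same acceptance rule. His value is $\hat w=f_{xx}/2+O(\delta)+O(v-1)$. His mean surplus with partners in $B^\mp$ is $\hat w/q_\pm$, which is at least a fixed positive multiple of $1/k$. The surplus varies across these partners by only $O((v-1)/k)$, so it is positive with all of them. With a partner $y$ in the twin block, his surplus is $-\sigma_{xy}/2+O(\delta)+O(v-1)<0$.

The acceptance rule is therefore optimal. Taking $z=x$ confirms that we have a DSE. It also follows that \eqref{mimic} is an equality whenever $|z-x|\le\delta$. The same holds for assortative reports $x$, since $f_{zx}>\omega f_{xx}$ for such $z$.

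\emph{Step 3: nearby deviations.} Charge the envelope fees. Fix $s\in Y$. Outside the blocks, $\psi_x(s)=\kappa f_1(s,x)$ increases in $x$. On $B^\pm$, $\psi_x(s)=\kappa_\pm E[f_1(s,y)\mid y\in B^\mp]$ is constant in $x$. The logarithm of this mean differs from the mean of the logarithm by $O(m^2)$. By \eqref{xi}, the jumps of $\log\psi_x(s)$ are as follows.
\begin{itemize}
\item From $B^-$ to $B^+$, the partners' quantiles fall by $m/2+o(m)$. The jump is at least $\nu-0.55\,\xi m+o(m)>0$.
\item At an endpoint of a block, the partners' quantiles rise, on average by at least $3m/4+o(m)$. The jump is at least $0.75\,\xi m-\nu+o(m)>0$.
\end{itemize}
So $\psi_x(s)$ is nondecreasing in $x$ for every $s\in Y$. For small $\delta$, an interval of length at most $\delta$ either lies in $Y$ or misses all blocks. Hence \eqref{mon} holds when $|z-x|\le\delta$, and no such deviation is profitable.

\emph{Step 4: distant deviations.} Uniformly in $z$, $U(z)=\frac12[f_{zz}-f_{x_0x_0}]_++o(1)$. Hence $t_x=\frac12f_{x_0x_0}+O(v-1)$ for all included $x$. Available twin partners arrive at the discounted rate $\theta(1-a)u_-\to\lambda(v^2-1)$, so a deviator who accepts only those partners has value $O(v-1)$. A deviator who accepts some other partner $y$ has value below $f_{zy}-w_y=f_{zx}-f_{xx}/2+O(v-1)$. In both cases,
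\[
\tilde w_{zx}-t_x\le\tfrac12\big(f_{zz}-f_{x_0x_0}-\min\{\sigma_{zx},f_{zz}\}\big)+O(v-1).
\]
For $|z-x|>\delta$ and $v$ close to $1$, this is less than $U(z)$. So the platform is implementable, with equality in \eqref{rev}.

\emph{Step 5: revenue.} Draw $x$ from $\Pi$ conditional on a block, and draw $y$ from the opposite part of that block. Then $|y-x|=O(1/k)$, and $E[y-x]=o(1/k)$ because $a\to1$. A first-order expansion gives, uniformly over blocks,
\[
\bar f=E[f_{xy}]=E[f_{xx}]+o(1/k),\qquad E[I_{xy}]=E[I_{xx}]+o(1/k).
\]
Let $\bar v=(v+1/v)/2>1$. The masses of $B^\pm$ are proportional to $1+\lambda/q_\pm$. The mean reservation wage in the block is therefore
\[
\frac{(q_-+q_++2\lambda)\,\bar f}{(1+q_-+q_+)(2+\lambda/q_-+\lambda/q_+)}
=\frac12\Big(1-\frac{1-2\lambda}{2\bar vk}-\frac{\lambda\bar v}k\Big)E[f_{xx}]+o(1/k).
\]
The mean rent term in \eqref{rev} is $(1-\bar v/k)E[I_{xx}]+o(1/k)$. Under assortative search the same two expansions hold with $\bar v=1$, and the integrand of \eqref{rev} is unchanged outside the blocks. The gain in revenue is thus
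\[
\frac{\bar v-1}k\int_{Y_1\cup Y_2}f_{xx}\Big[\eta(x)+\frac{1-2\lambda}{4\bar v}-\frac\lambda2\Big]d\Pi+o(1/k).
\]
As $v\to1$ the bracket tends to $\eta(x)-\eta^*$, which is bounded below by a positive constant on $Y$. So the gain is positive for $v$ close to $1$ and $k$ large. This contradicts the optimality of the assortative platform.
\end{proof}

\end{document}
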